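\documentclass[reqno,12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{co}[thm]{Corollary}
\newcommand{\G}{\mathbb G^n}
\newcommand{\D}{\mathbb D}
\newcommand{\N}{\mathbb N}
\newcommand{\re}{\operatorname{Re}}

\title[$L^p$--$L^q$ regularity on the symmetrized polydisc]{$L^p$--$L^q$ regularity and endpoint estimates of the Bergman projection on the symmetrized polydisc}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find all $1\le p,q\le\infty$ for which the Bergman projection $P$ of the symmetrized polydisc in $\mathbb C^n$ is of strong type, of weak type, or of restricted weak type $(p,q)$. The answers are given by an explicit polygon, and they are the same for the positive Bergman operator. The diagonal of the polygon gives the interval $(\frac{2n}{n+1},\frac{2n}{n-1})$ of Huo and Wick. At both ends of this interval $P$ is of restricted weak type but not of weak type, and its $L^p$ norm grows like the reciprocal of the distance to the endpoint.

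\medskip
\noindent{\bf AMS Classification Numbers}: 32A25, 32A36, 32A50
\end{abstract}
\maketitle

\section{Introduction}
Consider a domain $\Omega\subseteq\mathbb C^n$ with Lebesgue measure $dV$. The holomorphic functions in $L^2(\Omega)$ form a closed subspace, and the orthogonal projection $P_\Omega$ onto it is called the Bergman projection. In terms of the Bergman kernel $K_\Omega$, this projection and the positive Bergman operator $P^+_\Omega$ are
\[
P_\Omega f(z)=\int_\Omega K_\Omega(z;\bar w)f(w)\,dV(w),\qquad
P^+_\Omega f(z)=\int_\Omega |K_\Omega(z;\bar w)|f(w)\,dV(w).
\]
When the boundary of $\Omega$ is singular, $P_\Omega$ is often bounded on $L^p$ only for $p$ in a bounded interval; see the survey \cite{Z}. One then wants to know which estimates survive at the ends of that interval and beyond them.

We answer this question for the symmetrized polydisc. Let $n\ge2$, let $\D$ be the unit disc, and let $\Phi_n:\mathbb C^n\to\mathbb C^n$ be the map whose components are the elementary symmetric polynomials of degrees $1,\dots,n$. The symmetrized polydisc is
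\[
\G:=\Phi_n(\D^n).
\]
Chen, Krantz, and Yuan \cite{CKY} found a first interval of $L^p$ regularity for $P_{\G}$. Chen, Jin, and Yuan \cite{CJY} enlarged it to $(p_*,q_*)$, where
\[
p_*:=\frac{2n}{n+1},\qquad q_*:=\frac{2n}{n-1}.
\]
Huo and Wick \cite[Theorem 1.1]{HW} then proved that $P_{\G}$ and $P^+_{\G}$ are bounded on $L^p$ exactly when $p_*<p<q_*$, and in \cite[Section 5]{HW} they raised the question of weak-type estimates at $p_*$ and $q_*$. To our knowledge that question has remained open, and the $L^p$--$L^q$ range has not been determined even for $n=2$.

Endpoint results are available on other domains. On the Hartogs triangle, the projection is of weak type at the upper endpoint but not at the lower one \cite{HW20}. Chakrabarti and Huo \cite{CH} proved restricted type estimates that give the upper endpoint bound for a class of monomial polyhedra, and found other monomial polyhedra on which even restricted weak type fails. See \cite{GSSW} for weak-type estimates on planar domains, and \cite{CM} for reflection quotients of the ball in $\mathbb C^2$, where the $L^p$ range is all of $(1,\infty)$.

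Two difficulties arise on $\G$. First, the known upper bounds come from applying a weighted inequality on the disc in one variable at a time, and weak-type inequalities cannot be iterated in this way. Second, when $q<p$ there are many competing obstructions. One arises whenever $m$ coordinates of $z$ and $k$ coordinates of $w$ gather at a point of the unit circle. Its strength turns out to be measured by
\begin{equation}\label{defE}
E(m,k)=E_{p,q}(m,k):=\frac{\nu_m}{q}+\frac{\nu_k}{p'}-mk-\min(m,k)+1,\qquad \nu_j:=j^2+j-1,
\end{equation}
where $m,k\ge 1$ and $p'$ is the conjugate exponent of $p$. Set
\[
\Lambda_n:=\{(m,k):1\le m,k\le n,\ m\ne k,\ \max(m,k)\ge n-1\}.
\]
We call $(p,q)\in[1,\infty]^2$ \emph{admissible} if
\[
q\le p\qquad\text{and}\qquad E_{p,q}(m,k)\ge0\quad\text{for all }(m,k)\in\Lambda_n.
\]
A \emph{critical index} of an admissible pair is an $(m,k)\in\Lambda_n$ with $E_{p,q}(m,k)=0$. The admissible pairs form a closed convex polygon in the $(1/p,1/q)$ plane.

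As usual, an operator $T$ is of weak type $(p,q)$ if it is bounded from $L^p$ to $L^{q,\infty}$, and of restricted weak type $(p,q)$ if this bound holds for indicator functions. We put $L^{\infty,\infty}=L^\infty$.

\begin{thm}\label{main}
Let $n\ge2$ and $1\le p,q\le\infty$, and let $T$ be $P_{\G}$ or $P^+_{\G}$.
\begin{enumerate}
\item $T$ is bounded from $L^p(\G)$ to $L^q(\G)$ if and only if $(p,q)$ is admissible and has no critical index.
\item $T$ is of weak type $(p,q)$ if and only if $(p,q)$ is admissible and either it has no critical index, or $q<p$ and it has exactly one.
\item $T$ is of restricted weak type $(p,q)$ if and only if $(p,q)$ is admissible.
\end{enumerate}
\end{thm}

The theorem of Huo and Wick is the case $p=q$ of part (1), and our proof does not use it. On the diagonal we obtain more.

\begin{thm}\label{diag}
Let $T$ be $P_{\G}$ or $P^+_{\G}$. If $p\in\{p_*,q_*\}$ and $1\le r,s\le\infty$, then $T$ is bounded from the Lorentz space $L^{p,r}(\G)$ to $L^{p,s}(\G)$ if and only if $r=1$ and $s=\infty$. Moreover, with constants depending only on $n$,
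\[
\|T\|_{L^p\to L^p}\approx\frac1{(p-p_*)(q_*-p)},\qquad p_*<p<q_*.
\]
\end{thm}

Thus weak type fails at both endpoints, unlike on the Hartogs triangle. For $n=2$, the polygon is the pentagon with vertices
\[
(0,\tfrac15),\quad(\tfrac14,\tfrac14),\quad(\tfrac34,\tfrac34),\quad(\tfrac45,1),\quad(0,1),
\]
and weak type holds at all of its points except $(\frac14,\frac14)$ and $(\frac34,\frac34)$.

For bounded $f$, the $L^p$ theory gives $P_{\G}f\in L^q$ only for $q<q_*$, and $q_*\to2$ as $n\to\infty$. The true threshold exceeds $4$ in every dimension.

\begin{co}\label{cor}
Let $h=\lfloor n/2\rfloor$ and $q_\infty=4+\frac2h-\frac1{h^2}$. Then $P_{\G}$ is bounded from $L^\infty$ to $L^q$ if and only if $q<q_\infty$, and it is bounded from $L^\infty$ to $L^{q_\infty,\infty}$.
\end{co}

The proof has four steps.
\begin{enumerate}
\item As in \cite{CKY,CJY,HW}, we pull the problem back to $\D^n$. Borchardt's identity turns the determinant in the Bergman kernel into a permanent (Lemma \ref{kernel}).
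\item We dominate the kernel by a product over dyadic arcs, each factor depending only on how many coordinates of $z$ and $w$ lie over the arc (Lemma \ref{dom}).
\item We split this kernel according to the shape of the tree spanned by the $2n$ coordinates. A counting argument bounds each piece in terms of the numbers $E(m,k)$, with no logarithmic loss (Proposition \ref{piece}).
\item We test $P_{\G}$ on sets where its kernel has a large positive real part, and on their rotations, to show that the resulting bounds cannot be improved.
\end{enumerate}

Several of the tools are borrowed. Dyadic models for the Bergman projection appear in \cite{PR,RTW}, and the use of shifted grids follows \cite{Mei,Conde}. At the endpoints we sum the pieces by Bourgain's interpolation argument \cite{Bou,CSWW}, which Hu and Zhou \cite{HZ} have applied to hypersingular operators on the disc. Testing in narrow sectors is taken from \cite{HW}, and the use of random signs when $q<p$ is in the spirit of \cite{Lue}.

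Section 2 contains the kernel formula and the geometry of the polygon, and reduces the results above to Theorems \ref{upper} and \ref{lower}. These are proved in Sections 3 and 4. Section 5 collects some remarks.

We write $A\lesssim B$ for $A\le CB$, and $A\approx B$ for $A\lesssim B\lesssim A$. Unless stated otherwise, $C$ depends only on $n$ and the exponents. We let $\N=\{0,1,2,\dots\}$, and we abbreviate
\[
x=\frac1p,\qquad y=\frac1q,\qquad u=1-x,\qquad t=y-x=y+u-1.
\]

\section{Pull back from $\G$ to $\D^n$}
\subsection{The kernel}
The map $\Phi_n:\D^n\to\G$ has degree $n!$ and Jacobian $J(z)=\prod_{j<k}(z_j-z_k)$. It therefore pushes the measure
\[
d\mu:=\frac1{n!}|J|^2\,dV
\]
forward to Lebesgue measure on $\G$. Put $K(z,w):=K_{\G}(\Phi_n(z);\overline{\Phi_n(w)})$, and let $\mathcal S_n$ be the symmetric group.

\begin{lem}\label{kernel}
For $z,w\in\D^n$,
\begin{equation}\label{per}
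K(z,w)=\frac1{\pi^n}\prod_{j,k=1}^n\frac1{1-z_j\bar w_k}\sum_{\tau\in\mathcal S_n}\prod_{j=1}^n\frac1{1-z_j\bar w_{\tau(j)}}.
\end{equation}
\end{lem}
\begin{proof}
Let $c_{jk}=(1-z_j\bar w_k)^{-1}$. Edigarian and Zwonek \cite[Proposition 9]{EZ} deduced from Bell's transformation formula \cite{Bell} that
\[
\pi^nJ(z)\overline{J(w)}K(z,w)=\det[c_{jk}^2].
\]
Borchardt's identity \cite{Bor} states that
\[
\det[(\xi_j-\eta_k)^{-2}]=\det[(\xi_j-\eta_k)^{-1}]\operatorname{per}[(\xi_j-\eta_k)^{-1}],
\]
where per is the permanent. Taking $\xi_j=1/z_j$, $\eta_k=\bar w_k$ and rescaling the rows gives $\det[c_{jk}^2]=\det[c_{jk}]\operatorname{per}[c_{jk}]$. Cauchy's determinant formula gives $\det[c_{jk}]=J(z)\overline{J(w)}\prod_{j,k}c_{jk}$. This proves \eqref{per} on a dense set, and hence everywhere.
\end{proof}

The term $\tau=\mathrm{id}$ of \eqref{per}, multiplied by $J(z)\overline{J(w)}$, is the kernel of the operator $T_2^n$ in \cite{HW}. So Lemma \ref{kernel} is another form of \cite[Lemma 4.3]{HW}.

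By \eqref{per}, $K(z,\cdot)$ is bounded for each $z$. Hence the integrals defining $P_{\G}f$ and $P^+_{\G}f$ converge for all $f\in L^1(\G)$. For functions on $\D^n$, set
\[
\tilde P^+f(z):=\int_{\D^n}|K(z,w)|f(w)\,d\mu(w).
\]
Then $(P^+_{\G}f)\circ\Phi_n=\tilde P^+(f\circ\Phi_n)$ and $|P_{\G}f|\le P^+_{\G}|f|$. Composition with $\Phi_n$ preserves distribution functions. It is therefore enough to prove the upper bounds for $\tilde P^+$ on $(\D^n,\mu)$ and the lower bounds for $P_{\G}$.

\subsection{The exponents}
Definition \eqref{defE} has the symmetry
\begin{equation}\label{sym}
E_{p,q}(m,k)=E_{q',p'}(k,m),
\end{equation}
which exchanges $y$ with $u$ and preserves $t$ and admissibility. If $d=m-k\ge0$, then
\begin{equation}\label{Ea}
E(m,k)=y\nu_m-x\nu_k-kd=t\nu_k+yd(d+1)-(1-2y)kd.
\end{equation}

\begin{lem}\label{exp}
The following statements hold.
\begin{enumerate}
\item The pair $(p,p)$ is admissible if and only if $p_*\le p\le q_*$. Its only critical index is $(n,n-1)$ if $p=q_*$ and $(n-1,n)$ if $p=p_*$. Otherwise it has none.
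\item The pair $(\infty,q)$ is admissible if and only if $q\le q_\infty$. It has exactly one critical index if $q=q_\infty$, and none if $q<q_\infty$.
\item If $(p,q)$ is admissible, then $y>0$, $u>0$, and $E(m,k)>0$ whenever $1\le m,k\le n-2$ and $m\ne k$.
\item An admissible pair has at most two critical indices. If it has two, then $1<q<p<\infty$, and they are either $(n,k),(n-1,j)$ or $(k,n),(j,n-1)$, where $j\le k$ and $\nu_n\nu_j\ne\nu_{n-1}\nu_k$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $p=q$ and $m>k$, then $E(m,k)=(m-k)\big(\frac{m+k+1}p-k\big)$. We have $\frac{m+k+1}k\ge\frac{2k+2}k\ge q_*$, with equality throughout only for $(m,k)=(n,n-1)$. The indices with $m<k$ are handled by \eqref{sym}.

(2) Here $u=1$, so $E(m,k)>0$ for $m<k$ by \eqref{sym} and \eqref{Ea}. For $m>k$, the inequality $E(m,k)\ge0$ reads $q\le\nu_m/(k(m-k))$. One of $n-1,n$ equals $2h$. For $m=2h$, the minimum of the right side is $q_\infty$, attained only at $k=h$. For $m=2l+1$ with $1\le l\le h$, the minimum is $4+\frac1l+\frac1{l+1}>q_\infty$.

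(3) From $E(n,1)\ge0$ we get $y>0$, and $u>0$ follows by symmetry. Note that $j\nu_{j+1}=(j+2)\nu_j+2$ and $\nu_j+\nu_{j+2}=2\nu_{j+1}+2$. Hence, for $1\le k<m$ and $d=m-k$, \eqref{Ea} gives
\begin{align}
d\,E(m+1,k)+k\,E(m+1,k+1)&=(m+2)E(m,k)+2t,\label{Eb}\\
E(m+1,k)+E(m+1,k+1)&=E(m,k)+E(m+2,k+1)+1-2y.\label{Ec}
\end{align}
By symmetry we may assume $k<m\le n-2$. We use downward induction on $m$, so that $E(m+1,k)$, $E(m+1,k+1)$ and $E(m+2,k+1)$ are known to be nonnegative.

Suppose $E(m,k)\le0$. Let $\alpha=\min(k,d)$ and $\beta=\max(k,d)$. Since $y\ge t\ge0$, $y>0$, and $\nu_k+d(d+1)\ge\beta^2+\beta+1>2\beta$, \eqref{Ea} yields
\[
(1-2y)\alpha\beta\ge t\nu_k+yd(d+1)>2t\beta .
\]
Combining this with \eqref{Eb} and \eqref{Ec},
\[
(m+2)E(m,k)+2t\ge\alpha\big(E(m,k)+1-2y\big)>\alpha E(m,k)+2t.
\]
As $\alpha<m+2$, this forces $E(m,k)>0$, a contradiction.

(4) Suppose there are at least two critical indices. By (1), (2) and symmetry, $1<q<p<\infty$, so $t>0$. By \eqref{Ea}, a critical index with $m>k$ forces $y<\frac12$, and one with $m<k$ forces $u<\frac12$. Since $y+u>1$, only one kind occurs. By symmetry we assume it is $m>k$.

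Fix $m\in\{n-1,n\}$. The sequence $E(m,k)$, $1\le k\le m-1$, is nonnegative and has second difference $2u>0$. If it had two zeros, they would be consecutive, say at $k$ and $k+1$. Then \eqref{Eb} would give $(m+1)E(m-1,k)=-2t<0$, contradicting admissibility or (3). So there are exactly two critical indices, $(n,k)$ and $(n-1,j)$.

If $j>k$, then $E(n,k)=0\le E(n,k+1)$ and the value of the second difference give $E(n,j+1)\ge2u$. But \eqref{Eb} at $(n-1,j)$ gives $E(n,j+1)\le2t<2u$. Hence $j\le k$.

Finally, suppose $\nu_n\nu_j=\nu_{n-1}\nu_k$. The lines $E(n,k)=0$ and $E(n-1,j)=0$ in the $(x,y)$ plane are then parallel and have a common point, so they coincide. They meet the diagonal at $x=\frac k{n+k+1}$ and $x=\frac j{n+j}$ respectively, whence $kn=j(n+1)$. Then $n+1$ divides $k$, which is impossible.
\end{proof}

By Lemma \ref{exp}, Theorems \ref{main} and \ref{diag} and Corollary \ref{cor} follow from the next two results.

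\begin{thm}\label{upper}
Let $(p,q)$ be admissible. On $(\D^n,\mu)$, the operator $\tilde P^+$ is
\begin{enumerate}
\item bounded from $L^p$ to $L^q$ if there is no critical index, with norm at most $C_n(p-p_*)^{-1}(q_*-p)^{-1}$ when $p=q$;
\item of weak type $(p,q)$ if $q<p$ and there is exactly one critical index;
\item bounded from $L^{p,1}$ to $L^{q,\infty}$ in all remaining cases.
\end{enumerate}
\end{thm}

\begin{thm}\label{lower}
Let $1\le p,q,r,s\le\infty$.
\begin{enumerate}
\item If $p\in\{p_*,q_*\}$ and $P_{\G}$ is bounded from $L^{p,r}$ to $L^{p,s}$, then $r=1$ and $s=\infty$. If $p_*<p<q_*$, then $\|P_{\G}\|_{L^p\to L^p}\ge c_n(p-p_*)^{-1}(q_*-p)^{-1}$ with $c_n>0$.
\item If $(p,q)$ is not admissible, then $P_{\G}$ is not of restricted weak type $(p,q)$.
\item Let $(p,q)$ be admissible with $q<p$. If there is a critical index, then $P_{\G}$ is not bounded from $L^p$ to $L^q$. If there are two, it is not of weak type $(p,q)$.
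\end{enumerate}
\end{thm}

\section{Proof of Theorem \ref{upper}}
\subsection{A dyadic model}
Identify the circle with $\mathbb R/\mathbb Z$. For $\omega\in\mathbb R$, let $\mathcal D=\mathcal D^\omega$ consist of the arcs $\omega+2^{-g}[s,s+1)$ with $g,s\in\N$ and $s<2^g$. We call $g$ the generation of the arc, and write $\mathcal D_*$ for the set of arcs of generation at least one. The Carleson box over $I\in\mathcal D$ is
\[
Q_I:=\{re^{2\pi i\theta}:\theta\in I,\ 1-|I|\le r<1\}.
\]
The boxes that contain a given point of $\D$ form a finite chain starting with $\D$. For $\xi,\eta\in\D$, set
\begin{equation}\label{rho}
\rho_\omega(\xi,\eta):=\min\{|I|:\xi,\eta\in Q_I\}=2^{-\#\{I\in\mathcal D_*:\ \xi,\eta\in Q_I\}}.
\end{equation}
For $z,w\in\D^n$, let $m_I=\#\{j:z_j\in Q_I\}$ and $k_I=\#\{j:w_j\in Q_I\}$, and define
\[
K^\omega(z,w):=\prod_{I\in\mathcal D_*}2^{m_Ik_I+\min(m_I,k_I)}.
\]

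\begin{lem}\label{dom}
Let $N=2n^2+1$. Then $|K|\lesssim\sum_\omega K^\omega$, where $\omega$ runs over $\{0,\frac1N,\dots,\frac{N-1}N\}$.
\end{lem}
\begin{proof}
Let $\xi,\eta\in\D$ and $\delta=|1-\xi\bar\eta|$. We claim that $\rho_\omega(\xi,\eta)\le2N\delta$ for all but at most one $\omega$. This is trivial if $2N\delta\ge1$. Otherwise choose $g\ge1$ with $N\delta<2^{-g}\le2N\delta$. Both $1-|\xi|$ and $1-|\eta|$ are at most $\delta$, and the arguments of $\xi$ and $\eta$ are joined by a closed arc of $\mathbb R/\mathbb Z$ of length at most $\delta<(N2^g)^{-1}$. Since $N$ is odd, the endpoints of generation $g$ in the $N$ grids are distinct multiples of $(N2^g)^{-1}$. The closed arc contains at most one of them. So in all grids but at most one, $\xi$ and $\eta$ lie in a common box of generation $g$. This proves the claim.

Given $z,w\in\D^n$, we can thus choose $\omega$ so that $\rho_\omega(z_j,w_k)\le2N|1-z_j\bar w_k|$ for all $n^2$ pairs $(j,k)$. By \eqref{rho},
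\[
\prod_{j,k}\rho_\omega(z_j,w_k)^{-1}=\prod_{I\in\mathcal D_*}2^{m_Ik_I},\qquad
\prod_j\rho_\omega(z_j,w_{\tau(j)})^{-1}\le\prod_{I\in\mathcal D_*}2^{\min(m_I,k_I)}
\]
for every $\tau\in\mathcal S_n$. Now apply \eqref{per}.
\end{proof}

From now on we fix $\omega$ and estimate
\[
Tf(z):=\int_{\D^n}K^\omega(z,w)f(w)\,d\mu(w),\qquad f\ge0.
\]
For $\alpha=(\alpha_1,\dots,\alpha_n)\in\mathcal D^n$, let $C_\alpha$ be the set of $z\in\D^n$ such that, for every $j$, the smallest box containing $z_j$ is $Q_{\alpha_j}$. These cells partition $\D^n$. On $C_\alpha$ we have $z_j\in Q_I$ if and only if $\alpha_j\subseteq I$, so the numbers $m_I$ depend only on $\alpha$. Moreover
\[
V(C_\alpha)\lesssim\prod_j|\alpha_j|^2=\prod_{I\in\mathcal D_*}2^{-2m_I},\qquad
|J(z)|^2\lesssim\prod_{j<k}\rho_\omega(z_j,z_k)^2=\prod_{I\in\mathcal D_*}2^{-m_I(m_I-1)}.
\]
Therefore
\begin{equation}\label{cell}
\mu(C_\alpha)\lesssim\prod_{I\in\mathcal D_*}2^{-m_I(m_I+1)}.
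\end{equation}

\subsection{The decomposition of $T$}
Given $\alpha,\beta\in\mathcal D^n$, attach to each $I\in\mathcal D_*$ the \emph{label}
\[
\big(\{j:\alpha_j\subseteq I\},\ \{j:\beta_j\subseteq I\}\big).
\]
Let $\mathcal L$ be the finite set of all pairs $S=(A,B)\ne(\emptyset,\emptyset)$ of subsets of $\{1,\dots,n\}$. The \emph{type} of $S$, and of any arc with label $S$, is $(|A|,|B|)$. We call $S$ \emph{balanced} if $|A|=|B|$, and let $\mathcal L'$ be the set of unbalanced labels. The \emph{profile} $\ell(\alpha,\beta)\in\N^{\mathcal L}$ is the vector whose $S$ entry is the number of arcs with label $S$.

Extend \eqref{defE} by setting
\[
E(m,0):=y\nu_m,\qquad E(0,k):=u\nu_k\qquad(m,k\ge1),
\]
and write $E(S)=E(|A|,|B|)$. In this section we use the same formulas when $0<q<1$.

\begin{lem}\label{count}
Fix $\ell\in\N^{\mathcal L}$, and call $\alpha$ and $\beta$ related if $\ell(\alpha,\beta)=\ell$. Let $a$, $b$, $c$ be the sums of $\ell_{(A,B)}$ over the labels with $B=\emptyset$, with $A=\emptyset$, and with $A,B\ne\emptyset$, respectively. Then each $\alpha$ is related to at most $2^b$ elements $\beta$, each $\beta$ is related to at most $2^a$ elements $\alpha$, and at most $2^{a+c}$ elements $\alpha$ are related to some $\beta$.
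\end{lem}
\begin{proof}
List the $2n$ entries of $(\alpha,\beta)$ in a fixed order as $\gamma_1,\dots,\gamma_{2n}$. The profile determines the number $g_{rs}$ of arcs of $\mathcal D_*$ that contain both $\gamma_r$ and $\gamma_s$. In particular it determines the generation $g_{ss}$ of $\gamma_s$.

Suppose $\gamma_1,\dots,\gamma_{s-1}$ have been chosen. Put $g=\max_{r<s}g_{rs}$, with $g=0$ if $s=1$. The ancestor of $\gamma_s$ of generation $g$ is already determined: it is the whole circle if $g=0$, and otherwise it is the ancestor of $\gamma_r$ for a maximizing $r$. So there are at most $2^{g_{ss}-g}$ choices for $\gamma_s$. The exponent $g_{ss}-g$ is the number of arcs of $\mathcal D_*$ that contain $\gamma_s$ and none of $\gamma_1,\dots,\gamma_{s-1}$.

If the entries of $\alpha$ are listed first, these exponents add up to $a+c$ over the first $n$ steps and to $b$ over the last $n$. If the entries of $\beta$ are listed first, they add up to $a$ over the last $n$ steps.
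\end{proof}

For $\lambda\in\N^{\mathcal L'}$, let $T_\lambda$ be obtained from $T$ by restricting the kernel to the union of those $C_\alpha\times C_\beta$ whose profile agrees with $\lambda$ on $\mathcal L'$. Then $T=\sum_\lambda T_\lambda$.

\begin{prop}\label{piece}
Let $1\le p\le\infty$, $0<q\le p$ and $q<\infty$. Then, uniformly in $\lambda$,
\[
\|T_\lambda\|_{L^p(\mu)\to L^q(\mu)}\lesssim2^{-\sum_{S\in\mathcal L'}\lambda_SE(S)}.
\]
When $p=q$, the constant depends only on $n$.
\end{prop}
\begin{proof}
For $S$ of type $(m,k)$, put
\[
e(S):=y\,m(m+1)+u\,k(k+1)-mk-\min(m,k).
\]
Then $e(S)-E(S)$ equals $y$ if $k=0$, equals $u$ if $m=0$, and equals $t$ otherwise. Let $M_\ell$ be the $0$--$1$ matrix of the relation in Lemma \ref{count}. Let $H_\ell=2^{-\sum_S\ell_Se(S)}M_\ell$, and let $\Gamma$ be the set of $\ell\in\N^{\mathcal L}$ that agree with $\lambda$ on $\mathcal L'$.

The kernel $K^\omega$ is constant on each $C_\alpha\times C_\beta$. With $F_\beta=\|f\|_{L^p(C_\beta,\mu)}$, H\"older's inequality and \eqref{cell} give
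\[
\|T_\lambda f\|_{L^q(C_\alpha,\mu)}\le\sum_{\beta:\ \ell(\alpha,\beta)\in\Gamma}\mu(C_\alpha)^y\,K^\omega|_{C_\alpha\times C_\beta}\,\mu(C_\beta)^uF_\beta\le C_n^{y+u}\sum_{\ell\in\Gamma}(H_\ell F)_\alpha .
\]
So it suffices to bound $\sum_{\ell\in\Gamma}H_\ell$ between the sequence spaces with exponents $p$ and $q$.

By Lemma \ref{count}, the row sums of $M_\ell$ are at most $2^b$ and its column sums are at most $2^a$. Schur's test gives $\|M_\ell\|_{p\to p}\le2^{bu+ax}$. At most $2^{a+c}$ rows are nonzero, so H\"older's inequality gives $\|M_\ell\|_{p\to q}\le2^{(a+c)t+bu+ax}=2^{ay+bu+ct}$. Hence
\begin{equation}\label{single}
\|H_\ell\|_{p\to q}\le2^{-\sum_{S\in\mathcal L}\ell_SE(S)}.
\end{equation}

A balanced label of type $(m,m)$ has $E(S)=t\nu_m$. If $q<p$, this is positive. Since $\|\cdot\|_q^{\min(1,q)}$ is subadditive, the result then follows from \eqref{single} by summing a geometric series in each balanced entry of $\ell$.

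Now let $p=q$, so that $E(S)=0$ for balanced $S$. Let $X_\ell$ and $Y_\ell$ index the nonzero rows and the nonzero columns of $M_\ell$. We claim that each $\alpha$ lies in $X_\ell$ for at most $C_0:=2^{|\mathcal L|}$ vectors $\ell\in\Gamma$.

Indeed, let $\ell=\ell(\alpha,\beta)\in\Gamma$ and $A\ne\emptyset$. The arcs whose label has first component $A$ are nested, so the second components of their labels are nested too. Thus at most one balanced label $(A,B)$ has $\ell_{(A,B)}>0$. The total $\sum_B\ell_{(A,B)}$ depends only on $\alpha$, and its unbalanced terms are given by $\lambda$. Therefore $\ell$ is determined by $\alpha$, $\lambda$, and the set $\{S:\ell_S>0\}$. This proves the claim.

In the same way, each $\beta$ lies in at most $C_0$ of the sets $Y_\ell$. Consequently
\[
\Big\|\sum_{\ell\in\Gamma}H_\ell F\Big\|_p^p\le C_0^{p-1}\sum_{\ell\in\Gamma}\|H_\ell(F1_{Y_\ell})\|_p^p\le C_0^p\,\sup_{\ell\in\Gamma}\|H_\ell\|_{p\to p}^p\,\|F\|_p^p,
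\]
and \eqref{single} completes the proof.
\end{proof}

\subsection{Summing the pieces}
\begin{proof}[Proof of Theorem \ref{upper}]
By Lemma \ref{dom}, it suffices to treat $T$. Let $\kappa_1,\dots,\kappa_d$ be the critical indices of $(p,q)$, where $0\le d\le2$. Let $\mathcal L''$ be the set of unbalanced labels whose type is not one of them. By Lemma \ref{exp}(3), $E_{p,q}(S)>0$ for all $S\in\mathcal L''$.

For $L\in\N^d$, let $T^L$ be the sum of those $T_\lambda$ for which exactly $L_i$ arcs have type $\kappa_i$, for each $i$. Then $T=\sum_LT^L$. When $d=0$, this sum has the single term $T$.

A critical index $(m,k)$ satisfies $\max(m,k)\ge\max(2,n-1)>n/2$. Two arcs of type $(m,k)$ therefore contain a common entry of $(\alpha,\beta)$. So they are nested, and having the same type, they have the same label. It follows that, among the nonzero terms $T_\lambda$ of $T^L$, there are at most $|\mathcal L|^d$ possibilities for the entries of $\lambda$ outside $\mathcal L''$. Summing the bounds of Proposition \ref{piece} over the entries in $\mathcal L''$, we get
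\begin{equation}\label{TL}
\|T^L\|_{L^{\tilde p}\to L^{\tilde q}}\lesssim2^{-\sum_iL_iE_{\tilde p,\tilde q}(\kappa_i)}
\end{equation}
for every pair $(\tilde p,\tilde q)$ allowed in that proposition such that $E_{\tilde p,\tilde q}>0$ on $\mathcal L''$. The last condition holds whenever $(\tilde x,\tilde y)=(1/\tilde p,1/\tilde q)$ is close to $(x,y)$. When $\tilde p=\tilde q$, the constant depends only on $n$ and on a positive lower bound for $E_{\tilde p,\tilde p}$ on $\mathcal L''$.

(1) If $d=0$, then \eqref{TL} is the asserted boundedness. For the norm estimate, use the decomposition belonging to $(q_*,q_*)$, whose critical index is $(n,n-1)$. By Lemma \ref{exp} and compactness, $E_{p,p}$ has a positive lower bound on $\mathcal L''$ for $2\le p\le q_*$. Since $E_{p,p}(n,n-1)=2n(\frac1p-\frac1{q_*})$,
\[
\|T\|_{L^p\to L^p}\le C_n\sum_{L\ge0}2^{-2nL(1/p-1/q_*)}\le\frac{C_n'}{q_*-p},\qquad 2\le p<q_*.
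\]
The kernel of $T$ is symmetric, so duality gives the bound for $p_*<p\le2$.

(2) Let $q<p$, $d=1$ and $\kappa_1=(m,k)$. Fix a small $\epsilon>0$ and define $q_\pm$ by $1/q_\pm=y\pm\epsilon$. Then $0<q_\pm<p$ and $E_{p,q_\pm}(\kappa_1)=\pm\epsilon\nu_m$. Let $\|f\|_p=1$ and $\sigma>0$, and define $s\in\mathbb R$ by $2^{s\nu_m}=\sigma^q$. By \eqref{TL},
\[
\Big\|\sum_{L>s}T^Lf\Big\|_{q_+}\lesssim\sigma^{-q\epsilon},\qquad
\Big\|\sum_{L\le s}T^Lf\Big\|_{q_-}\lesssim\sigma^{q\epsilon}.
\]
Chebyshev's inequality now yields
\[
\mu\{Tf>2\sigma\}\lesssim\sigma^{-(1+q\epsilon)q_+}+\sigma^{-(1-q\epsilon)q_-}=2\sigma^{-q}.
\]

(3) By Lemma \ref{exp}, two cases remain: either $d=1$ and $p=q\in\{p_*,q_*\}$, or $d=2$ and $1<q<p<\infty$. Let $(\tilde x,\tilde y)$ range over the diagonal in the first case and over the plane in the second. In both cases
\[
(\tilde x,\tilde y)\mapsto\eta:=\big(E_{\tilde p,\tilde q}(\kappa_i)\big)_{i=1}^d
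\]
is an affine bijection onto $\mathbb R^d$ that sends $(x,y)$ to $0$. For $d=2$ this is the inequality $\nu_n\nu_j\ne\nu_{n-1}\nu_k$ of Lemma \ref{exp}(4). Fix $\epsilon>0$ so small that, at the $2^d$ points with $\eta\in\{-\epsilon,\epsilon\}^d$, we have $1<\tilde q\le\tilde p<\infty$ and \eqref{TL} holds.

Let $F,G\subseteq\D^n$ have positive measure. Since $(\tilde x-x,\tilde y-y)$ is linear in $\eta$, there is $s\in\mathbb R^d$, independent of $\eta$, such that
\[
\mu(F)^{\tilde x}\mu(G)^{1-\tilde y}=2^{\eta\cdot s}\mu(F)^x\mu(G)^{1-y}.
\]
For each $L$, apply \eqref{TL} and H\"older's inequality with the best choice of $\eta\in\{-\epsilon,\epsilon\}^d$. This gives
\[
\int_GT1_F\,d\mu\lesssim\mu(F)^x\mu(G)^{1-y}\sum_{L\in\N^d}2^{-\epsilon\sum_i|L_i-s_i|}\lesssim\mu(F)^x\mu(G)^{1-y},
\]
with a constant independent of $s$. Writing $f=\int_0^\infty1_{\{f>\tau\}}\,d\tau$, we obtain $\int_GTf\,d\mu\lesssim\|f\|_{p,1}\,\mu(G)^{1-y}$. The choice $G=\{Tf>\sigma\}$ gives $\sigma\mu(G)^y\lesssim\|f\|_{p,1}$.
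\end{proof}

\section{Proof of Theorem \ref{lower}}
We first construct the test sets. We then treat the diagonal, where no rotations are needed, and finally general exponents. In this section $P=P_{\G}$.

Let $\epsilon_0=\frac1{3n(n+1)}$. For integers $g\ge1$, set
\[
R_g:=\{1-re^{i\theta}:\tfrac23\,2^{-g}<r<2^{-g},\ |\theta|<\epsilon_0\}.
\]
For $\xi=1-re^{i\theta}\in R_g$ we have $(1-\epsilon_0)r\le1-|\xi|\le r$ and $|\arg\xi|\le2\epsilon_0r$. Thus
\begin{equation}\label{loc}
2^{-g-1}<1-|\xi|<2^{-g},\qquad|\arg\xi|<2^{-g-1}.
\end{equation}
Let $\xi\in R_g$, $\eta\in R_{g'}$, and $\sigma=|1-\xi|+|1-\eta|$. In the identity
\[
1-\xi\bar\eta=(1-\xi)+(1-\bar\eta)-(1-\xi)(1-\bar\eta),
\]
the last product has modulus at most $\sigma/4$ and argument at most $2\epsilon_0$ in absolute value. So $1-\xi\bar\eta$ has real part at least $\sigma/2$ and imaginary part at most $3\epsilon_0\sigma/2$ in absolute value. Hence
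\begin{equation}\label{sector}
|1-\xi\bar\eta|\approx2^{-\min(g,g')},\qquad|\arg(1-\xi\bar\eta)|\le3\epsilon_0.
\end{equation}
If $g\ne g'$, then also $|\xi-\eta|\approx2^{-\min(g,g')}$.

Let $\mathcal A=\{a\in\N^n:a_1\le\dots\le a_n\}$. An element $a\in\mathcal A$ is determined by the nonincreasing sequence $m_g(a)=\#\{j:a_j\ge g\}$, $g\ge1$. For integers $0\le s<2^{a_n}$, define the following subsets of $\G$:
\[
U_{a,s}:=\Phi_n\big(e^{is2^{-a_n}}(R_{a_1+1}\times R_{a_2+2}\times\dots\times R_{a_n+n})\big),\qquad U_a:=U_{a,0},\qquad\tilde U_a:=\bigcup_sU_{a,s}.
\]

\begin{lem}\label{sets}
The sets $U_{a,s}$ are pairwise disjoint. Let $a,b\in\mathcal A$, $m_g=m_g(a)$ and $k_g=m_g(b)$. Then, with constants depending only on $n$,
\begin{gather}
V(U_{a,s})\approx\prod_{g\ge1}2^{-m_g(m_g+1)},\qquad V(\tilde U_a)\approx\prod_{g=1}^{a_n}2^{-\nu_{m_g}},\label{vol}\\
\re P1_{U_b}\gtrsim\Theta(a,b):=\prod_{g\ge1}2^{m_gk_g+\min(m_g,k_g)-k_g(k_g+1)}\quad\text{on }U_a.\label{low}
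\end{gather}
If $a_n=b_n$, then $\re P1_{U_{b,s}}\gtrsim\Theta(a,b)$ on $U_{a,s}$ for every $s$.
\end{lem}
\begin{proof}
The point $\Phi_n(z)$ determines the coordinates of $z$ up to order. The numbers $a_j+j$ are strictly increasing. So by \eqref{loc}, the moduli of the coordinates determine both their order and $a$, and then $\arg z_n$ determines $s$. This proves disjointness, and also shows that $\Phi_n$ is injective on each rotated product. Integrating $|J|^2$ over that product gives
\[
V(U_{a,s})\approx\prod_j2^{-2a_j}\prod_{j<k}2^{-2\min(a_j,a_k)}=\prod_g2^{-2m_g-m_g(m_g-1)},
\]
which implies \eqref{vol}.

Let $z\in\prod_jR_{a_j+j}$ and $w\in\prod_jR_{b_j+j}$. Each of the $n!$ terms of \eqref{per} has $n(n+1)$ factors of the form $(1-z_j\bar w_k)^{-1}$. By \eqref{sector}, its argument lies in $[-1,1]$, so its real part is at least half its modulus. Keeping only $\tau=\mathrm{id}$, we find
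\[
\re K(z,w)\gtrsim\prod_{j,k}2^{\min(a_j,b_k)}\prod_j2^{\min(a_j,b_j)}=\prod_g2^{m_gk_g+\min(m_g,k_g)}.
\]
The equality uses that $a$ and $b$ are both nondecreasing. Multiplying by $V(U_b)$ gives \eqref{low}. The last assertion follows from $K(e^{i\theta}z,e^{i\theta}w)=K(z,w)$.
\end{proof}

\subsection{The case $p=q$}
\begin{proof}[Proof of Theorem \ref{lower}(1)]
Let $p_*\le p\le q_*$ and put
\[
\delta_1=\frac{2n}p-(n-1),\qquad\delta_2=(n+1)-\frac{2n}p,\qquad\delta=\min(\delta_1,\delta_2).
\]
Then $0\le\delta\le1$, and $\delta\approx(p-p_*)(q_*-p)$ with constants depending only on $n$. Let $N\ge1$ be an integer with $N\delta\le1$. For $1\le j\le3N$, let $a^j=(j,3N,\dots,3N)$ and $G_j=U_{a^j}$. By Lemma \ref{sets}, the $G_j$ are disjoint and
\[
V(G_j)\approx2^{-3Nn(n-1)-2nj},\qquad
\Theta(a^j,a^k)=\begin{cases}2^{(n-1)(j-k)},&k\le j,\\2^{-(n+1)(k-j)},&k>j.\end{cases}
\]
Set
\[
f=\sum_{k=1}^{3N}V(G_k)^{-1/p}1_{G_k},\qquad f_0=\sum_{j=N+1}^{2N}V(G_j)^{-1/p}1_{G_j}.
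\]
By \eqref{low}, on $G_j$ we have
\[
\re Pf\gtrsim V(G_j)^{-1/p}\Big(\sum_{k=1}^j2^{-(j-k)\delta_1}+\sum_{k=j+1}^{3N}2^{-(k-j)\delta_2}\Big).
\]
If $N<j\le2N$, both sums have at least $N$ terms, and in one of them every term is at least $1/8$. Hence
\begin{equation}\label{gain}
|Pf|\ge c_nNf_0,
\end{equation}
where $c_n>0$ depends only on $n$.

If $\delta>0$, take $N=\lfloor1/\delta\rfloor$. Since $\|f\|_p^p=3N$ and $\|f_0\|_p^p=N$, \eqref{gain} gives $\|P\|_{L^p\to L^p}\ge c_n/(6\delta)$.

If $\delta=0$, then $N$ is arbitrary. The volumes $V(G_j)$ are comparable to a geometric sequence of ratio $2^{-2n}$, so $\|f\|_{p,r}\approx N^{1/r}$ and $\|f_0\|_{p,s}\approx N^{1/s}$. By \eqref{gain}, boundedness from $L^{p,r}$ to $L^{p,s}$ requires $1+\frac1s\le\frac1r$. This means $r=1$ and $s=\infty$.
\end{proof}

\subsection{The case of general $p$ and $q$}
For $a,b\in\mathcal A$ with $a_n=b_n$, set
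\[
\mathcal E(a,b):=\sum_{g=1}^{a_n}E(m_g(a),m_g(b)).
\]
Comparing \eqref{defE} with \eqref{vol} and \eqref{low} gives
\begin{equation}\label{ratio}
\Theta(a,b)V(\tilde U_b)^{-x}\approx2^{-\mathcal E(a,b)}V(\tilde U_a)^{-y}.
\end{equation}

\begin{lem}\label{test}
Let $q<\infty$. Let $a^l,b^l\in\mathcal A$, $1\le l\le M$, satisfy $a^l_n=b^l_n$, and suppose that the $b^l$ are distinct. Put
\[
H:=\sum_{l=1}^M2^{-\mathcal E(a^l,b^l)}V(\tilde U_{a^l})^{-y}1_{\tilde U_{a^l}}.
\]
If $P$ is bounded from $L^p$ to $L^q$, then $\|H\|_q\lesssim M^x$. If $P$ is of weak type $(p,q)$, or if $M=1$ and $P$ is of restricted weak type $(p,q)$, then $\|H\|_{q,\infty}\lesssim M^x$.
\end{lem}
\begin{proof}
Let $\varepsilon_{a,s}$ be independent random signs, one for each pair $(a,s)$, and set
\[
f=\sum_{l=1}^MV(\tilde U_{b^l})^{-x}\sum_s\varepsilon_{a^l,s}1_{U_{b^l,s}}.
\]
The sets $U_{b^l,s}$ are disjoint, so $\|f\|_p=M^x$ for every choice of signs.

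Fix $\zeta\in U_{a,s}$ and write $Pf(\zeta)=\varepsilon_{a,s}X+Y$, where
\[
X=\sum_{l:\ a^l=a}V(\tilde U_{b^l})^{-x}P1_{U_{b^l,s}}(\zeta)
\]
and $Y$ is independent of $\varepsilon_{a,s}$. Lemma \ref{sets} and \eqref{ratio} give $\re X\ge cH(\zeta)$ for a constant $c>0$. Since $\max(|Y+X|,|Y-X|)\ge|X|$, we have $|Pf(\zeta)|\ge cH(\zeta)$ with probability at least $\frac12$. By Fubini's theorem, for every $\sigma>0$,
\[
c^q\|H\|_q^q\le2\,\mathbb E\|Pf\|_q^q,\qquad V\{H>\sigma\}\le2\,\mathbb E\,V\{|Pf|>c\sigma\}.
\]
This proves the assertions on strong and weak type. If $M=1$, then $f$ is $V(\tilde U_{b^1})^{-x}$ times a difference of indicator functions of two subsets of $\tilde U_{b^1}$, so restricted weak type suffices.
\end{proof}

We write $[m;L]$ for the element $a\in\mathcal A$ with $m_g(a)=m$ for $g\le L$ and $m_g(a)=0$ for $g>L$. For $m\ge m'\ge1$, we write $[m,m';L,L']$ for the element with $m_g(a)=m$ for $g\le L$, with $m_g(a)=m'$ for $L<g\le L+L'$, and with $m_g(a)=0$ afterwards.

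\begin{proof}[Proof of Theorem \ref{lower}(2)]
Suppose that $P$ is of restricted weak type $(p,q)$. For $a=[1;L]$ we have $\Theta(a,a)=1$, so \eqref{low} gives $V(U_a)^y\lesssim V(U_a)^x$. Letting $L\to\infty$ shows that $q\le p$.

Assume $q<\infty$, and let $(m,k)\in\Lambda_n$. Lemma \ref{test} with $M=1$, $a^1=[m;L]$ and $b^1=[k;L]$ gives $2^{-LE(m,k)}\lesssim1$ for all $L$. Hence $E(m,k)\ge0$, and $(p,q)$ is admissible.

If $q=\infty$, then $p=\infty$. As $\G$ has finite volume, $P$ is then of restricted weak type $(\infty,\tilde q)$ for every finite $\tilde q$. This contradicts the previous paragraph and Lemma \ref{exp}(2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}(3)]
Here $x<y\le1$. Let $(m,k)$ be a critical index. Apply Lemma \ref{test} with $a^l=[m;l]$ and $b^l=[k;l]$. Then $\mathcal E(a^l,b^l)=0$ and the sets $\tilde U_{a^l}$ are disjoint, so $\|H\|_q=M^y$. This is not $O(M^x)$, so $P$ is not bounded from $L^p$ to $L^q$.

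Now suppose there are two critical indices. By Lemma \ref{exp}(4), we can write them as $(m,k)$ and $(m',k')$ with $m\ge m'$ and $k\ge k'$. We take
\[
a^l=[m,m';L_l,L_l'],\qquad b^l=[k,k';L_l,L_l'],\qquad1\le l\le M.
\]
For any positive integers $L_l,L_l'$ we have $a^l_n=b^l_n=L_l+L_l'$ and $\mathcal E(a^l,b^l)=0$.

If $m>m'$, choose $L_l=l\nu_{m'}$ and $L_l'=(M+1-l)\nu_m$. The sums $L_l+L_l'$ are distinct, so the $a^l$ are distinct and so are the $b^l$. By \eqref{vol}, the $M$ disjoint sets $\tilde U_{a^l}$ all have volume comparable to $2^{-(M+1)\nu_m\nu_{m'}}$. Therefore $\|H\|_{q,\infty}\approx M^y$.

If $m=m'$, then $k>k'$. Choose $L_l=l$ and $L_l'=M+1-l$. The $b^l$ are distinct and the $a^l$ all coincide, so $\|H\|_{q,\infty}=M$.

In neither case is $\|H\|_{q,\infty}=O(M^x)$. By Lemma \ref{test}, $P$ is not of weak type $(p,q)$.
\end{proof}

\section{Some remarks}
\paragraph{1} Huo and Wick \cite[Section 5]{HW} suggested that weak-type bounds at $p_*$ and $q_*$ might give another route to the $L^p$ range. Theorem \ref{diag} shows that both bounds are false. The restricted weak-type bounds can take their place, since the Stein--Weiss interpolation theorem needs nothing more.

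\vskip 10pt
\paragraph{2} On the diagonal only the indices $(n,n-1)$ and $(n-1,n)$ matter. Off the diagonal, even the indices with $\max(m,k)=n-1$ cannot be omitted. For $n=3$, the exponent $q_\infty=5$ comes from the index $(2,1)$. The pair $(p,q)=(14,\frac{14}3)$ has the two critical indices $(3,2)$ and $(2,1)$, so there $P_{\mathbb G^3}$ is of restricted weak type but not of weak type.

\vskip 10pt
\paragraph{3} Section 3 uses the Bergman kernel only through Lemma \ref{dom}. It would be interesting to find a similar product bound for quotients of $\D^n$ by other reflection groups, or for the weighted Bergman kernels of $\G$ in \cite{MSZ}, where Borchardt's identity does not apply directly. We have not pursued these cases.

\end{document}
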